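\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sR}{{}^*\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rdeg}{rdeg}
\DeclareMathOperator{\mdeg}{mdeg}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
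\newtheorem{question}[theorem]{Question}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\begin{document}
\title[Real multiplicities and symmetric certificates]{Real multiplicities, the degree of symmetric positivity certificates and Hilbert's 17th problem for symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the degree of the Positivstellensatz for every symmetric polynomial system of fixed size and degree, and the degree of multipliers in Hilbert's 17th problem for every nonnegative symmetric polynomial of fixed degree. The answer is the least $k$ for which the statement remains true when multiplicities of coordinates that are at least $k$ may be real numbers. The constants depend neither on the coefficients nor on the number of variables. This characterizes the symmetric functions that have one sum of squares multiplier valid in all numbers of variables. The property is decidable, although nonnegativity is not, and it holds for all nonnegative polynomials in the first $d$ power sums if and only if $d\le5$.
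\end{abstract}
\maketitle

\section{Introduction}

An inequality between symmetric functions holds in every number of variables, and one would like a proof of it that is also independent of the number of variables. Acevedo, Blekherman, Debus and Riener \cite{ABDR24} showed that sums of squares do not suffice: in each even degree at least $4$ the cone of nonnegative symmetric functions is not semialgebraic, whereas the cone of sums of squares is. Artin's solution of Hilbert's 17th problem suggests allowing a sum of squares multiplier, and certificates valid in all dimensions were asked for in \cite{ABDR23,LC25,DS26a}. They exist for inequalities in power means \cite{KPV21}, and for symmetric functions under uniform strict positivity assumptions \cite{DS26a}. However, Debus and Schabert \cite{DS26b} recently found a nonnegative symmetric function whose multipliers in $n$ variables need degree $\Omega(n)$, and proved that nonnegativity of symmetric functions is undecidable. This leaves the problem of telling which symmetric inequalities have certificates of low degree.
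\smallskip

One obstruction is well known. Grigoriev \cite{Gri01} proved that sums of squares of low degree cannot refute the \emph{knapsack} equation $X_1+\dots+X_n=r$ on $\{0,1\}^n$ when $r\notin\Z$ and both $r$ and $n-r$ are large. In other words, they do not detect that a large multiplicity is an integer. This phenomenon underlies lower bounds in \cite{BGP16,KLM16,Pot19,DS26b}, and for knapsack itself Grigoriev's bound is tight \cite{LPWY16}. We prove that for symmetric polynomials there is no other obstruction. Up to constant factors it determines the degree of the Positivstellensatz (Theorem~\ref{thm:main}) and of multipliers (Corollary~\ref{cor:mult}) in every instance, with no assumption of compactness or strict positivity.
\smallskip

We then characterize the symmetric functions for which Hilbert's 17th problem has a positive answer (Theorem~\ref{thm:artin}). We also find how many power sums a counterexample needs (Theorem~\ref{thm:five}), and describe the growth of multipliers when they are unbounded (Theorem~\ref{thm:growth}).

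\subsection{Background and notation}
Let $\N=\{0,1,2,\dots\}$, let $p_r=\sum_iX_i^r$, and let $\Lambda=\R[p_1,p_2,\dots]$ be the ring of symmetric functions. We write $f_n$ for the restriction of $f\in\Lambda$ to $n$ variables. We call $f$ \emph{nonnegative}, or a \emph{sum of squares}, if every $f_n$ is.

\begin{definition}
A \emph{configuration} is a measure $\mu=\sum_{j=1}^sm_j\delta_{a_j}$ on $\R$ with real weights $m_j\ge0$. Its \emph{mass} is $\sum_jm_j$. It is \emph{$k$-integral} if all weights lie in $\N\cup[k,\infty)$.
\end{definition}

The set $\N\cup[k,\infty)$ is closed under addition, so merging atoms preserves $k$-integrality. We write $\mu(g)=\int g\,d\mu$ for a function $g$ of one variable $x$, and define $f(\mu)$ for $f\in\Lambda$ by substituting $p_r(\mu):=\mu(x^r)$. A symmetric polynomial in $n$ variables is uniquely a polynomial in $p_1,\dots,p_n$, and we evaluate it in the same way at configurations of mass $n$. For integer weights this is evaluation at a point of $\R^n$.
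\smallskip

A \emph{symmetric system of type $(d,\ell)$} is a list of conditions
\[\G:\qquad g_0\ne0,\quad g_1\ge0,\ \dots,\ g_\ell\ge0,\]
where $g_i\in\R[X_1,\dots,X_n]$ are symmetric of degree at most $d$. Equations are written as pairs of inequalities. By the Krivine--Stengle Positivstellensatz \cite[Section~4.4]{BCR98}, $\G$ has no solution in $\R^n$ if and only if it has a \emph{refutation}
\begin{equation}\label{eq:ref}
g_0^{2e}+\sum_{J\subseteq\{1,\dots,\ell\}}\sigma_J\prod_{i\in J}g_i=0,
\end{equation}
where $e\in\N$ and the $\sigma_J$ are sums of squares. The degree of \eqref{eq:ref} is the largest degree of a summand, and $\rdeg(\G)$ is the least degree of a refutation. A \emph{multiplier} of $f$ is a nonzero sum of squares $q$ such that $qf$ is a sum of squares, and $\mdeg(f)$ is the least degree of a multiplier. By averaging, the $\sigma_J$ and the multipliers of symmetric polynomials can be taken symmetric.

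\begin{definition}
The \emph{integrality threshold} $\kappa(\G)$ of an infeasible symmetric system in $n$ variables is the least integer $k\ge1$ such that no $k$-integral configuration of mass $n$ satisfies $\G$. For a nonnegative symmetric polynomial $f$, we let $\kappa(f)$ be the threshold of the system $f\ne0$, $-f\ge0$.
\end{definition}

A configuration of integer mass cannot have exactly one weight outside $\N$. Hence $\kappa\le\lceil n/2\rceil$.

\subsection{Main results in detail}
Our main result is that the integrality threshold governs the degree.

\begin{restate}{Theorem~\ref{thm:main}}
For all $d,\ell$ there is a constant $C$ such that every infeasible symmetric system $\G$ of type $(d,\ell)$, in any number of variables, satisfies $\kappa(\G)-1\le\rdeg(\G)\le C\kappa(\G)$.
\end{restate}

\begin{restate}{Corollary~\ref{cor:mult}}
For every $d$ there is a constant $C$ such that every nonnegative symmetric polynomial $f$ of degree at most $d$ satisfies $\frac12(\kappa(f)-1)-d\le\mdeg(f)\le C\kappa(f)$.
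\end{restate}

In particular, degree $O(n)$ always suffices, which is optimal by \cite{BGP16,DS26b}. For comparison, the bound for arbitrary polynomials in \cite{LPR20} is a tower of five exponentials. The lower bounds above follow quickly from known results (Section~\ref{sec:lower}). Our contribution is the upper bound. Its proof is by compactness and gives no explicit value of $C$.

In Section~\ref{sec:functions} we let the number of variables grow.

\begin{restate}{Theorem~\ref{thm:artin}}
A symmetric function has a multiplier in $\Lambda$ if and only if, for some $k$, it is nonnegative on all $k$-integral configurations. For rational coefficients this property is decidable.
\end{restate}

\begin{restate}{Theorem~\ref{thm:five}}
Every nonnegative element of $\R[p_1,\dots,p_d]$ has a multiplier in $\Lambda$ if and only if $d\le5$. Every nonnegative element of $\R[p_2,p_4,\dots,p_{2d}]$ has one if and only if $d\le4$.
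\end{restate}

This covers all nonnegative symmetric quartics and all nonnegative even symmetric sextics and octics, whose cones are not semialgebraic \cite{ABDR24}. When no uniform multiplier exists there is a gap.

\begin{restate}{Theorem~\ref{thm:growth}}
If $f\in\Lambda$ is nonnegative with rational coefficients, then either $\mdeg(f_n)$ is bounded, or $n^c\le\mdeg(f_n)\le Cn$ for all large $n$, where $c,C>0$ depend only on $\deg f$. The growth rate $\Theta(n^\alpha)$ occurs for every rational $\alpha\in(0,1]$.
\end{restate}

The upper bound is proved as follows. If there is no refutation of degree $O(k)$, then Gaussian quadrature produces a solution with arbitrary positive weights over a real closed field. In Section~\ref{sec:round} we show that these weights can be changed, keeping the first $d$ moments, by an amount measured by the Christoffel function. In Section~\ref{sec:main} we show that sums of squares of degree $O(k)$ force the relevant sums of weights to be integers up to the same amount. A lattice point argument then gives a $k$-integral solution.

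\section{Real multiplicities and lower bounds}\label{sec:lower}

In this section we show that sums of squares of low degree are nonnegative on $k$-integral configurations. We start with the degree principle \cite{Tim03,Rie12}, whose usual proof allows real weights.

\begin{lemma}\label{lem:atoms}
Let $d\ge2$. For every $k$-integral configuration there is one with at most $d$ atoms, the same mass and the same values of $p_1,\dots,p_d$.
\end{lemma}
\begin{proof}
Keep the weights $m_j>0$ fixed and minimize $\sum m_jb_j^{d+1}$ on the compact set of positions $b$ that give the prescribed values. At a minimizer the gradients of $\sum m_jb_j^r$, $1\le r\le d+1$, are linearly dependent. So the $b_j$ are roots of a nonzero polynomial of degree at most $d$.
\end{proof}

For a function $Q$ on $\{0,1\}^N$, let $\mathcal K_{N,y}(Q)$ be the value at $y\in\R$ of the polynomial of degree at most $N$ whose value at $i\in\{0,\dots,N\}$ is the average of $Q$ over the points with $i$ ones. We use Grigoriev's bound in the following form, which is immediate from Blekherman's theorem in \cite[Section~2.1]{LPWY16}:
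\begin{equation}\label{eq:grig}
\mathcal K_{N,y}(Q^2)\ge0\qquad\text{if }\deg Q\le D\text{ and }D\le y\le N-D.
\end{equation}

\begin{proposition}\label{prop:pos}
Let $\sigma$ be a symmetric sum of squares of degree at most $2D$ in $n$ variables. Then $\sigma(\mu)\ge0$ for every $(2D+1)$-integral configuration $\mu$ of mass $n$.
\end{proposition}
\begin{proof}
Let $m_1,\dots,m_r$ be the weights outside $\N$, where we may assume $r\ge1$, and put $n_j=m_1+\dots+m_j$. Then $n_r\in\N$, and we can choose integers $c_j\in[n_{j-1}+D,n_j-D]$. Thus $\mu$ is the sum of a configuration with integer weights and of the pieces
\[(n_j-c_j)\delta_{a_j}+(c_{j+1}-n_j)\delta_{a_{j+1}},\qquad 1\le j<r.\]
Assign to the $j$-th piece a block of $c_{j+1}-c_j$ variables, and substitute $X_i=a_{j+1}+(a_j-a_{j+1})B_i$ there, with $B_i\in\{0,1\}$. Give the other variables the values prescribed by the integer configuration. Then $\sigma$ becomes a polynomial of degree at most $2D$ in the block sums of the $B_i$. Every block has size at least $2D$, so $\sigma(\mu)$ is the value of $\bigotimes_j\mathcal K_{c_{j+1}-c_j,\,n_j-c_j}$ at $\sigma$. This is nonnegative by \eqref{eq:grig}, because a tensor product of positive semidefinite forms is positive semidefinite.
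\end{proof}

\begin{corollary}\label{cor:lower}
We have $\kappa(\G)\le\rdeg(\G)+1$, and $\kappa(f)\le2(\mdeg(f)+\deg f)+1$ for $f\ne0$.
\end{corollary}
\begin{proof}
Evaluating a symmetric refutation of least degree at an $(\rdeg(\G)+1)$-integral solution would give $0>0$. For the second claim we use algebraic independence as in \cite{DS26b}. Let $q$ be a symmetric multiplier with $\deg(qf)=2D$, and suppose that $f(\mu)<0$ for a $(4D+1)$-integral $\mu$ of mass $n$. Some atom $a$ has weight outside $\N$. Lower this weight by $2D$ and add unit atoms at $y_1,\dots,y_{2D}$ to obtain $\mu_y$. By Proposition~\ref{prop:pos}, $q(\mu_y)\ge0$ and $q(\mu_y)f(\mu_y)\ge0$. Hence $q(\mu_y)=0$ for all $y$ near $(a,\dots,a)$. But $q$ is a polynomial in $p_1,\dots,p_{2D}$, and the first $2D$ power sums of $y$ are algebraically independent. So $q=0$, a contradiction.
\end{proof}

\section{Rounding of weights and the Christoffel function}\label{sec:round}

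In this section we bound from below how far the weights of a configuration can be changed while its first $d$ moments are kept. A related question is the existence of quadratures with equal weights \cite{GP16}. Here we need estimates that are uniform in the positions of the atoms, which may cluster at many scales.
\smallskip

Fix $d\ge2$. In this section $C$ denotes constants that depend only on $d$. Let $\mu=\sum_{j=1}^sw_j\delta_{a_j}$ have real mass $n$, with $a_1<\dots<a_s$ and $w_j>0$. Put $n_j=w_1+\dots+w_j$ and $I_j=(a_j,a_{j+1})$. A real sequence $\tilde n_0=0,\tilde n_1,\dots,\tilde n_s=n$, not necessarily monotone, is \emph{realizable} if there are $b_j\in\R$ with
\[\sum_{j=1}^s(\tilde n_j-\tilde n_{j-1})\,b_j^r=p_r(\mu),\qquad1\le r\le d.\]
We call $\mu$ \emph{$N$-regular} if $s>N$ and
\begin{equation}\label{eq:reg}
\mu(g^r)\le\mu(g)^r
\end{equation}
for all nonconstant polynomials $g\ge0$ and all integers $r\ge1$ with $r\deg g\le2N$. For integer weights this is the inequality $p_r\le p_1^r$ for the numbers $g(X_i)$.

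\begin{theorem}\label{thm:round}
For every $c\ge1$ there are integers $N\ge d$ and $P$, depending only on $c$ and $d$, with the following property. For every $N$-regular $\mu$ and every real $k\ge1$ there are numbers $0=n_0'\le\dots\le n_s'=n$ and $\eps_1,\dots,\eps_{s-1}\in(0,1]$ such that:
\begin{enumerate}
\item[(i)] The set $\{0,\dots,s\}$ splits into intervals, called \emph{stretches}, such that $n_j'$ varies by at most $Pk$ on each stretch, and $n_j'-n_{j-1}'\ge k$ if $j-1$ and $j$ lie in different stretches.
\item[(ii)] If $\eps_j<1$, then $n_j'=n_j$, and there are $t_j\in I_j$ and polynomials $\chi_j^\pm$ of degree at most $2N$ with $\chi_j^-\le\one_{(-\infty,t_j]}\le\chi_j^+$ on $\R$ and $\mu(\chi_j^+-\chi_j^-)=\eps_j$.
\item[(iii)] Every sequence with $\tilde n_0=0$, $\tilde n_s=n$ and $|\tilde n_j-n_j'|\le c\eps_j$ for $0<j<s$ is realizable.
\end{enumerate}
\end{theorem}

The proof is given at the end of the section.

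\subsection{A criterion for realizability}
Let $\mathcal H$ be the set of real polynomials $h$ with $1\le\deg h\le d-1$. Let $Z(h)$ be the set of complex zeros of $h$, and define
\[G_h(x)=|h(x)|\dist(x,Z(h)),\qquad x\in\R.\]

\begin{lemma}\label{lem:G}
Let $h\in\mathcal H$ and $A>0$.
\begin{enumerate}
\item[(i)] $G_h$ is locally Lipschitz, and $|G_h'|\le d|h|$ almost everywhere.
\item[(ii)] $\int_{\{G_h\le A\}}|h|\,dx\le CA$, and the equation $G_h(x)=A$ has at most $2d^2$ solutions.
\item[(iii)] If $s\ge d$, then $\mu(G_h)>0$, and $\mathcal H_\mu:=\{h\in\mathcal H:\mu(G_h)\le1\}$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This follows from $|h'|\dist(x,Z(h))\le(d-1)|h|$.

(ii) Fix $z\in Z(h)$ and consider the compact set of $x$ with $G_h(x)\le A$ for which $z$ is a nearest zero. If it is nonempty, let $t$ be a point of it farthest from $z$, and let $\rho=|t-z|$. The set has measure at most $2\rho$. Its points satisfy $|x-z'|\le|t-z'|+2\rho\le3|t-z'|$ for all $z'\in Z(h)$. So it contributes at most $2\rho\,3^d|h(t)|\le2\cdot3^dA$. Finally, every solution of $G_h(x)=A$ solves one of the at most $d-1$ equations $h(x)^2|x-z|^2=A^2$, which have degree at most $2d$.

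(iii) Let $\delta=\frac12\min_j|I_j|$. Some atom $a$ has distance at least $\delta$ from $Z(h)$. Then $\mu(G_h)\ge\delta|h(a)|\min_jw_j$ and $|h(x)|\le|h(a)|(1+|x-a|/\delta)^d$.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $s\ge d$ and $\Delta_j=\tilde n_j-n_j$, where $\Delta_0=\Delta_s=0$. The sequence $(\tilde n_j)$ is realizable if
\begin{equation}\label{eq:cost}
(d+4)4^d\sum_{j=1}^{s-1}|\Delta_j|\int_{I_j}|h|\,dx\le\mu(G_h)\qquad\text{for all }h\in\mathcal H.
\end{equation}
\end{proposition}
\begin{proof}
We use the weights $w_j(\tau)=w_j+\tau(\Delta_j-\Delta_{j-1})$, $0\le\tau\le1$, and move the atoms inside
\[\Omega=\{b\in\R^s:\tfrac12|I_j|<b_{j+1}-b_j<2|I_j|\text{ for all }j\}.\]
For $b\in\Omega$ put $J_b(h)=\sum_j|\Delta_j|\int_{b_j}^{b_{j+1}}|h|\,dx$.
\smallskip

\textbf{Claim 1:} For $b\in\Omega$ and $h\in\mathcal H$, the sum $\sum_jw_j(\tau)G_h(b_j)$ is positive and at least $4J_b(h)$.

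Let $\phi$ be the piecewise linear map with $\phi(a_j)=b_j$ and slope $1$ outside $[a_1,a_s]$. Extend it to $\mathbb C$ by $\phi(x+iy)=\phi(x)+iy$. It changes distances by a factor of at most $2$. Let $\tilde h\in\mathcal H$ have the leading coefficient of $h$ and the zeros $\phi^{-1}(z)$, where $z$ runs through the zeros of $h$ with multiplicity. Then $G_h(b_j)\ge2^{-d}G_{\tilde h}(a_j)$ and $\int_{b_j}^{b_{j+1}}|h|\le2^d\int_{I_j}|\tilde h|$. So $\sum_jw_jG_h(b_j)$ is positive, and at least $(d+4)J_b(h)$ by \eqref{eq:cost}. By summation by parts and Lemma~\ref{lem:G}(i), replacing $w_j$ by $w_j(\tau)$ changes this sum by at most $dJ_b(h)$.
\smallskip

\textbf{Claim 2:} For all $(\tau,b)\in[0,1]\times\Omega$ the polyhedron $V_b=\{v\in\R^s:|v_{j+1}-v_j|\le\frac14(b_{j+1}-b_j)\}$ contains a solution of
\begin{equation}\label{eq:velocity}
\sum_jw_j(\tau)h(b_j)v_j=\sum_j\Delta_j\int_{b_j}^{b_{j+1}}h\,dx\qquad\text{for all }h\text{ of degree at most }d-1,
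\end{equation}
and this linear system in $v$ has rank $d$.

For $h\in\mathcal H$ the function $\sgn(h(x))\dist(x,Z(h))$ is $1$-Lipschitz. One quarter of its values at the $b_j$ gives a vector $v\in V_b$ for which, by Claim 1, the left side of \eqref{eq:velocity} is positive and at least the right side. For constant $h\ne0$ a suitable constant vector does the same, since $\sum_jw_j(\tau)=n>0$. So the rank is $d$, and no $h$ separates the right side, viewed as a functional of $h$, from the closed convex image of $V_b$.
\smallskip

Since the rank is full, the solution in Claim 2 extends to a smooth local solution with $|v_{j+1}-v_j|\le\frac12(b_{j+1}-b_j)$. A partition of unity gives such a solution $v(\tau,b)$ on all of $[0,1]\times\Omega$. Solve $\dot b=v(\tau,b)$ with $b(0)=a$. By \eqref{eq:velocity} with $h=rx^{r-1}$, the sums $\sum_jw_j(\tau)b_j^r$ are constant for $r\le d$. The gaps change by a factor of at most $e^{1/2}<2$, and the constant first moment then keeps $b$ bounded. So $b$ stays in a compact subset of $\Omega$, and the solution exists up to $\tau=1$.
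\end{proof}

\subsection{An estimate for the Christoffel function}
For $s>N$ the \emph{Christoffel function}
\[\lambda(t)=\min\{\mu(u^2):\deg u\le N,\ u(t)=1\}\]
is positive and continuous. The minimizer $u$ has only simple real zeros. The Chebyshev--Markov--Stieltjes construction, which is Hermite interpolation at these zeros and at $t$, gives polynomials of degree at most $2N$ with
\begin{equation}\label{eq:cms}
\chi^-\le\one_{(-\infty,t]}\le\chi^+\ \text{ on }\R,\qquad\chi^+-\chi^-=u^2.
\end{equation}
See \cite[Section~I.5]{Fre71} or \cite[Sections~6 and 7]{Sim08}.

We will use the following fact twice. A bounded set that spans a vector space of finite dimension contains a basis in which all its elements have coordinates in $[-2,2]$. By Cramer's rule, any basis whose determinant is at least half of the supremum will do.

\begin{proposition}\label{prop:christoffel}
For every $\eps>0$ there is $N=N(d,\eps)\ge d$ such that every $N$-regular $\mu$ satisfies
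\[\int_\R\min(1,\lambda)\,|h|\,dt\le\eps\qquad\text{for all }h\in\mathcal H_\mu.\]
\end{proposition}
\begin{proof}
Let $D=2(3^d+1)$ and $N=(2M+1)D$, where $M$ is a large integer. Let $\mathcal W$ be the set of polynomials $W\ge0$ of degree at most $D$ with $\mu(W)\le1$. It is bounded because $s>D$.
\smallskip

\textbf{Claim 1:} For $\theta>0$ there is $C_\theta$, depending only on $\theta$ and $d$, such that $h\in\mathcal H_\mu$ and $G_h(t)\ge\theta$ imply $|h(t)|\le C_\theta|W'(t)|$ for some $W\in\mathcal W$.

Order the zeros $z_1,z_2,\dots$ of $h$, with multiplicity, by increasing distance from $t$. Put $\rho=|t-z_1|$, $y_j=|x-z_j|/|t-z_j|$ and
\[W_\pm(x)=\Big(1\pm\frac{x-t}\rho\Big)^2\prod_jy_j^{2\cdot3^j},\qquad\Gamma(x)=\frac{G_h(x)}{G_h(t)}\ge\Big(\prod_jy_j\Big)\min_jy_j.\]
The $W_\pm$ are nonnegative polynomials of degree at most $D$, and $W_+'(t)-W_-'(t)=4/\rho$. Let $W$ be one of them with $|W'(t)|\ge2/\rho$.

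Fix $x$, and let $r$ be the last index with $y_r>3$, or $r=0$ if there is none. If $r\ge1$, then $|x-t|>2|t-z_r|$, so $y_j>1$ for all $j\le r$. Put $e=3^r+1$ if $r\ge1$ and $e=1$ if $r=0$. Then $3^j\ge2e$ for $j>r$, and $\prod_{j>r}(y_j/3)\le\min_jy_j$. Therefore
\[\sqrt{W(x)}\le(2+y_1)\prod_jy_j^{3^j}\le C\prod_{j\le r}y_j^e\prod_{j>r}(y_j/3)^{2e}\le C\,\Gamma(x)^e.\]
So $W\le C\max(\Gamma,\Gamma^D)$ on $\R$.

Let $Y=\mu(W)>0$. By \eqref{eq:reg} we have $\mu(W^2)\le Y^2$, so the set $\{W>2Y\}$ contributes at most $Y/2$ to $\mu(W)$. On its complement $W\le C\Gamma\max(1,Y^{1-1/D})$. Since $\mu(\Gamma)\le1/G_h(t)$, we obtain $Y\le C\max(1,Y^{1-1/D})/G_h(t)$. Hence
\[Y\le C\max\big(G_h(t)^{-1},G_h(t)^{-D}\big)\le C_\theta/G_h(t)=C_\theta/(\rho|h(t)|),\]
and $W/Y\in\mathcal W$ proves the claim.
\smallskip

\textbf{Claim 2:} As $M\to\infty$, the integral $\int\min(1,\lambda)|W'|\,dt$ tends to $0$, uniformly in $\mu$ and $W\in\mathcal W$.

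We may assume that $W$ is nonconstant. By \eqref{eq:reg}, $\mu(W^r)\le1$ for $1\le r\le4M+2$. For $y>0$ define
\[u_y=(W/y)^M\quad\text{if }y>2,\qquad u_y=(W/y)\big(1-(W-y)^2/4\big)^M\quad\text{if }y\le2.\]
If $W(t)=y$, then $\lambda(t)\le\mu(u_y^2)$. We have $\int_2^\infty\mu(u_y^2)\,dy\le2^{1-2M}$. The integral $\int_0^2(1-(W-y)^2/4)^{2M}dy$ is at most $\sqrt{2\pi/M}$ where $W\le2$, and at most $2(W/2)^{4M}$ where $W>2$. Since $W$ takes each value at most $D$ times, for every $\beta\in(0,2)$ we get
\[\int\min(1,\lambda)|W'|\,dt\le D\Big(\beta+\beta^{-2}\big(\sqrt{2\pi/M}+2^{1-4M}\big)+2^{1-2M}\Big).\]
The choice $\beta=M^{-1/6}$ proves the claim.
\smallskip

Choose a basis $W_0,\dots,W_D\in\mathcal W$ in which $\mathcal W$ has coordinates in $[-2,2]$. By Lemma~\ref{lem:G}(ii) and Claim 1,
\[\int\min(1,\lambda)|h|\,dt\le C\theta+2C_\theta\sum_i\int\min(1,\lambda)|W_i'|\,dt.\]
We first take $\theta$ small and then $M$ large.
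\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Choose a basis $h_1,\dots,h_d\in\mathcal H_\mu$ in which $\mathcal H_\mu$ has coordinates in $[-2,2]$. For each integer $1\le b\le n/k$ let $J_b$ be the closure of the union of the $I_j$ with $(b-1)k<n_j<bk$. The nonempty $J_b$ are nondegenerate intervals with disjoint interiors and $\mu(J_b)\ge k$. So each of them meets $\{G_{h_i}\le1/k\}$, for every $i$. Call $b$ exceptional if $J_b$ is not contained in all of these $d$ sets. Then $J_b$ contains a solution of some equation $G_{h_i}=1/k$. By Lemma~\ref{lem:G}(ii) there are at most $4d^3$ exceptional indices, and the sum of $k\int_{J_b}|h_i|$ over all $i$ and all other $b$ is at most $C$.

Let $P>4d^3$. By averaging, some residue class modulo $P$ contains no exceptional index and satisfies
\begin{equation}\label{eq:marked}
\sum_{b\text{ in the class}}k\int_{J_b}|h|\,dx\le\frac C{P-4d^3}\qquad\text{for all }h\in\mathcal H_\mu.
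\end{equation}
If $(b-1)k<n_j<bk$ for an index $b$ in this class, put $n_j'=(b-1)k$ and $\eps_j=1$. For all other $j$ put $n_j'=n_j$. For these, if $0<j<s$, choose $t_j\in I_j$ with $\lambda(t_j)\le2\inf_{I_j}\lambda$ and put $\eps_j=\min(1,\lambda(t_j))$.

Removing the chosen intervals $((b-1)k,bk)$ from $[0,n]$ leaves components of length at most $Pk$ and mutual distance at least $k$. They contain all $n_j'$ and define the stretches. This proves (i), and (ii) follows from \eqref{eq:cms}. For a sequence as in (iii) and $h\in\mathcal H_\mu$, inequality \eqref{eq:marked} gives
\[\sum_j|\tilde n_j-n_j|\int_{I_j}|h|\,dx\le2c\int\min(1,\lambda)|h|\,dx+\frac{(1+c)C}{P-4d^3}.\]
By Proposition~\ref{prop:christoffel} we can choose $N$ and $P$ so that the right side is at most $4^{-d}/(d+4)$. Both sides of \eqref{eq:cost} are homogeneous in $h$, so Proposition~\ref{prop:flow} applies.
\end{proof}

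\section{The degree of the symmetric Positivstellensatz}\label{sec:main}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
For all $d,\ell$ there is a constant $C$ such that every infeasible symmetric system $\G$ of type $(d,\ell)$, in any number of variables, satisfies $\kappa(\G)-1\le\rdeg(\G)\le C\kappa(\G)$.
\end{theorem}

\begin{corollary}\label{cor:mult}
For every $d$ there is a constant $C$ such that every nonnegative symmetric polynomial $f$ of degree at most $d$ satisfies $\frac12(\kappa(f)-1)-d\le\mdeg(f)\le C\kappa(f)$.
\end{corollary}
\begin{proof}
We may assume that $f$ is not the zero polynomial. A refutation of $f\ne0$, $-f\ge0$ reads $\sigma_{\{1\}}f=f^{2e}+\sigma_\emptyset$, so $\sigma_{\{1\}}$ is a multiplier. The lower bound is Corollary~\ref{cor:lower}.
\end{proof}

In Subsection~\ref{sec:knap} we prove an approximate integrality statement by sums of squares. Subsection~\ref{sec:ultra} turns a failure of the theorem into a point over a real closed field, and Subsection~\ref{sec:lattice} passes from approximate to exact integers. We combine these with Theorem~\ref{thm:round} in Subsection~\ref{sec:proof}.

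\subsection{A knapsack inequality}\label{sec:knap}
Let $y(v)=v^2(2-v)^2$ and $w(v)=v^2(1-v)^2$. For $v_0\in\{0,1\}$, both $y-v_0$ and $w$ vanish to second order at $v_0$. For variables $v_1,\dots,v_n$ put
\begin{equation}\label{eq:Seta}
y_i=y(v_i),\qquad w_i=w(v_i),\qquad S=\sum_iy_i,\qquad\eta=\sum_iw_i.
\end{equation}
The next lemma will certify that $S$ is within $O(\eta)$ of an integer. As in the refutation of knapsack in \cite{LPWY16}, which is the case $\eta=0$, the certificate comes from an elementary symmetric polynomial.

\begin{lemma}\label{lem:knap}
There is an absolute constant $C$ with the following property. Let $K\ge1$ be an integer, $j\in\{3K+1,3K+2\}$ and $F(x)=\binom{x+K}j$. There are a positive polynomial $Q(x)$ and symmetric sums of squares $E,\sigma_0,\sigma_1$ in $v_1,\dots,v_n$, all of degree at most $CK$, such that
\begin{enumerate}
\item[(i)] $C\eta^2Q(S)-(E-F(S))^2=\sigma_0+(1-\eta)\sigma_1$,
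\item[(ii)] $\dist(x,\Z)^2Q(x)\le CF(x)^2$ for $0\le x\le K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $E$ be the $j$-th elementary symmetric polynomial in $y_1,\dots,y_n$ and $K$ further ones. It is a sum of squares. Define $M_r$ by
\[\sum_{r\ge0}M_r\tau^r=\prod_i\big((1-y_i)e^{-y_i\tau}+y_ie^{(1-y_i)\tau}\big).\]
Then $E-F(S)=\sum_{r=1}^jM_rF^{(r)}(S)$. Indeed, suppose that $y_i\in[0,1]$, and let $X$ be a sum of independent Bernoulli variables with means $y_i$. Then $E=\E F(X)$ and $M_r=\E(X-S)^r/r!$, so the identity is Taylor's formula. Being polynomial in the $y_i$, it holds in general.

Write $a\preceq b$ if both $b\pm a$ have the form $\sigma_0+(1-\eta)\sigma_1$ with sums of squares $\sigma_0,\sigma_1$. This relation is transitive and compatible with sums. It is also compatible with products, the degrees being added, because $2(bb'\pm aa')=(b+a)(b'\pm a')+(b-a)(b'\mp a')$. We have $y(1-y)=w\tilde y$ for a quartic $\tilde y$. The quartics $y$, $1-y$ and $\tilde y$ are bounded in absolute value by a multiple of $1+w$, and $w_i\preceq1$. Nonnegative univariate polynomials are sums of squares, so $y_i,1-y_i,\tilde y(v_i)\preceq B/2$ for an absolute constant $B$. For $r\ge1$, the coefficient of $\tau^r/r!$ in the $i$-th factor above is therefore
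\[y_i(1-y_i)\big((1-y_i)^{r-1}-(-y_i)^{r-1}\big)\preceq B^rw_i.\]
Hence $M_r$ is majorized by the coefficient of $\tau^r$ in $\prod_i(1+w_i(e^{B\tau}-1))$. The elementary symmetric polynomials satisfy $a!\,e_a(w_1,\dots,w_n)\preceq\eta^a\preceq\eta$ for $a\ge1$. It follows that
\[M_r\preceq\beta_r\eta\quad\text{for }r\ge1,\qquad\text{where }\sum_r\beta_r\tau^r=\exp(e^{B\tau}-1),\]
with certificates of degree $O(r)$. This series is entire and has positive coefficients. Put $Q=\sum_{r=1}^j\beta_r(F^{(r)})^2$, which is positive because $F^{(j)}=1$. By Lagrange's identity, $Q(S)\sum_{r=1}^jM_r^2/\beta_r-(E-F(S))^2$ is a sum of squares. Moreover $\sum_rM_r^2/\beta_r\preceq\eta^2\sum_r\beta_r$. Averaging over permutations gives (i).

(ii) Let $z\in[0,K]$ be an integer nearest to $x$, and write $F(x)=(x-z)H(x)$. For $\zeta\in\mathbb C$, the ratio $H(x+\zeta)/H(x)$ is the product of $1+\zeta/(x-z')$ over the other zeros $z'$ of $F$. For $1\le a\le K$, the two zeros $z\pm a$ together contribute at most $1+2(1+|\zeta|)^2/a^2$ in absolute value. By the product formula for $\sinh$, these factors have product at most $e^{5+5|\zeta|}$. There remain at most $K+1$ zeros, at distance at least $K+\frac12$ from $x$, and they contribute at most $e^{2|\zeta|}$. Hence $|F(x+\zeta)|\le e^{5+8|\zeta|}|H(x)|$. Cauchy's estimate with radius $r$ gives $|F^{(r)}(x)|\le e^{5+8r}|H(x)|$. Since $\sum_r\beta_re^{16r}<\infty$, we obtain $Q(x)\le CH(x)^2$.
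\end{proof}

\subsection{A point over a real closed field}\label{sec:ultra}
For the rest of this section, suppose that the upper bound in Theorem~\ref{thm:main} fails for some $d\ge2$ and $\ell$. Then there are systems $\G_i$ of type $(d,\ell)$ with $\rdeg(\G_i)>i\,\kappa(\G_i)$. As is customary for degree bounds \cite[Chapter~8]{PD01}, we pass to the ultraproduct along a nonprincipal ultrafilter. We obtain the real closed field $\sR$, numbers $n,k\in{}^*\N$ given by the numbers of variables and the thresholds, and an internal system $\G=(g_0,\dots,g_\ell)$ in $X_1,\dots,X_n$. Elements of $\N$ are called \emph{standard}, and $O(k)$ means at most a standard multiple of $k$. By \L o\'s's theorem, $\G$ has no refutation of degree $O(k)$, and
\begin{equation}\label{eq:nosol}
\G\text{ has no $k$-integral solution of mass $n$ over }\sR.
\end{equation}

Let $A$ be the ring of internal symmetric polynomials of degree $O(k)$. Let $A_0\subseteq A$ consist of those of standard degree. It is generated over $\sR$ by the $p_r$ with $r$ standard. The internal sums of squares in $A$, together with $g_1,\dots,g_\ell$, generate a preordering that contains no $-g_0^{2e}$ with $e=O(k)$. By the abstract Positivstellensatz \cite[Proposition~4.4.1]{BCR98}, there is a homomorphism $\varphi:A\to R$ to a real closed field $R\supseteq\sR$ that is nonnegative on this preordering and satisfies $\varphi(g_0^e)\ne0$ for all $e=O(k)$.

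Let $\mathcal O$ be the convex hull in $R$ of the ring $\varphi(A_0)[1/\varphi(g_0)]$. It is a henselian valuation ring, with convex maximal ideal $\m$. A maximal subfield $R_1$ of $\mathcal O$ containing $\sR$ is real closed and maps isomorphically onto $\mathcal O/\m$. Let $\pi:\mathcal O\to R_1$ be the resulting residue map, which preserves weak inequalities. Let $R_0\subseteq R_1$ be the real closure of the fraction field of $\pi\varphi(A_0)$. Define an $R_0$-linear functional $L$ on $R_0[x]$ by
\[L(1)=n,\qquad L(x^r)=\pi\varphi(p_r).\]
Since $\varphi(g_0)$ is a unit of $\mathcal O$, the values $p_r=L(x^r)$ satisfy $\G$.

We need to substitute elements of $R_0$ into certificates of degree $O(k)$. For standard $m$, let $A\langle Y\rangle$ be the ring of internal polynomials in $X$ and $Y_1,\dots,Y_m$ that have degree $O(k)$ and are symmetric in $X$.

\begin{lemma}\label{lem:ev}
For every $\xi\in R_0^m$, the map $\varphi$ extends to a homomorphism $\ev:A\langle Y\rangle\to R$ that is nonnegative on internal sums of squares and satisfies $\ev(Y_i)\in\xi_i+\m$.
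\end{lemma}
\begin{proof}
By the primitive element theorem, and after clearing denominators, there are $\vartheta\in R_0$, a monic $H\in A_0[T]$, and $r_i\in A_0[T]$, $\Delta\in A_0$ such that $\pi\varphi(H)$ is the minimal polynomial of $\vartheta$ and $\xi_i=\pi\varphi(r_i)(\vartheta)/\pi\varphi(\Delta)$. By Hensel's lemma, $\varphi(H)$ has a root $\theta\in\vartheta+\m$.

Since $\varphi(\Delta)$ is a unit of $\mathcal O$, there are $a\in A_0$ and $e\in\N$ such that $\alpha=a^2\Delta^2$ and $\beta=g_0^{2e}$ satisfy $\varphi(\alpha)\ge\varphi(\beta)$. For $D=O(k)$, the difference $\alpha^D-\beta^D$ is $\alpha-\beta$ times a sum of squares in $A$. So $\varphi(\alpha^D)\ge\varphi(\beta^D)>0$, and hence $\varphi(\Delta^D)\ne0$.

For an internal polynomial $P(X,Y)$ of degree at most $D=O(k)$, let $P^{[D]}$ be the remainder of $\Delta^DP(X,r(T)/\Delta)$ on division by $H$. It has standard degree in $T$ and degree $O(k)$ in $X$. For $P\in A\langle Y\rangle$ put
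\[\ev(P)=\varphi(P^{[D]})(\theta)/\varphi(\Delta^D).\]
This is independent of $D$. It is a homomorphism because $(PQ)^{[D+D']}\equiv P^{[D]}Q^{[D']}$ modulo $H$ in $A[T]$, and it has the required values on $A$ and on the $Y_i$.

Let $P=\sum_lQ_l^2$ with $\deg Q_l\le D$, and let $c_l$ be the vector of coefficients of $Q_l^{[D]}$ with respect to $T$. Then $P^{[2D]}\equiv\sum_{i,j}C_{ij}T^{i+j}$ modulo $H$, where $C$ is the average of $\sum_lc_lc_l^\top$ over the permutations of $X$. This matrix has standard size and entries in $A$. Its principal minors are sums of squares by the Cauchy--Binet formula. So $\varphi(C)$ is positive semidefinite, and $\ev(P)\ge0$.
\end{proof}

A nonnegative $g\in R_0[x]$ is a sum of two squares. Taking their coefficients as $\xi$, we can apply the lemma to the sums of squares $\sum_ig(X_i)$ and $(\sum_ig(X_i))^r-\sum_ig(X_i)^r$. This gives
\begin{equation}\label{eq:Lreg}
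L(g)\ge0\quad\text{and}\quad L(g^r)\le L(g)^r\qquad\text{for all }g\ge0\text{ and all standard }r\ge1.
\end{equation}

Suppose that $S=\ev(\mathbf s)$, where $\mathbf s\in A\langle Y\rangle$ has standard degree. Then $S\in\mathcal O$. For an internal univariate polynomial $P$ of degree $O(k)$ we write $P(S):=\ev(P(\mathbf s))$, the choice of $\mathbf s$ being understood. Let $a<b$ in $\sR$ and $a\le S\le b$. If $P\ge0$ on $[a,b]$, then $P=\sigma_0+(x-a)(b-x)\sigma_1$ with sums of squares of degree $O(k)$, by the Markov--Luk\'acs theorem, so $P(S)\ge0$. If $P>0$ on $[a,b]$, then subtracting its minimum gives $P(S)>0$. Thus inequalities on $[a,b]$ between rational functions of degree $O(k)$ with positive denominators remain valid at $S$. We call this \emph{univariate transfer}.

For $K\in{}^*\N$ with $1\le K=O(k)$, consider the even function
\[\psi(x)=\Big(\sum_{z=-K}^K(x-z)^{-2}\Big)^{-1}.\]
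It is rational, with the positive denominator $\sum_z\prod_{z'\ne z}(x-z')^2$. From $\sum_{z\in\Z}(x-z)^{-2}\le3\dist(x,\Z)^{-2}$ we get
\begin{equation}\label{eq:psi}
\psi(x)\le\dist(x,\Z)^2\le\min(\tfrac14,3\psi(x))\qquad\text{on }[-K,K].
\end{equation}

\begin{corollary}\label{cor:knap}
Substitute $v_i=\chi(X_i,Y)$ in \eqref{eq:Seta}, where $\chi$ has standard degree, and let $S,\eta\in R$ be the images under $\ev$. If $\eta\le1$ and $S\le K$, then $\psi(S)\le C\eta^2$ for an absolute constant $C$.
\end{corollary}
\begin{proof}
We have $0\le S\le K$. The two polynomials $F$ in Lemma~\ref{lem:knap} differ by the factor $(x-2K-1)/(3K+2)$, so $F(S)\le0$ for one of them. Since $\ev(E)\ge0$, part (i) gives $F(S)^2\le C\eta^2Q(S)$. Part (ii), \eqref{eq:psi} and univariate transfer give $\psi(S)Q(S)\le CF(S)^2$ and $Q(S)>0$.
\end{proof}

\subsection{Lattice points}\label{sec:lattice}
Even if $\psi(S)$ is small, $S$ need not be close to an element of ${}^*\Z$, because $R$ is larger than $\sR$. The next proposition is the substitute for rounding $S$. Products of vectors are taken coordinatewise.

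\begin{proposition}\label{prop:lattice}
Let $m$ be standard, and let $S_j=\ev(\mathbf s_j)\in[-K,K]$ for $1\le j\le m$, with $\mathbf s_j$ of standard degree. Let $B\subseteq R^m$ be a semialgebraic set defined over $\sR$. Then $B$ contains a point of ${}^*\Z^m$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\pi(S)\in B$, and $\psi(S_j)\in\m$ for all $j$.
\item[(b)] $B$ contains the box $\prod_j[S_j-(1+\gamma)\rho_j,\,S_j+(1+\gamma)\rho_j]$, where $\gamma\in\R_{>0}$, $\rho_j\in R_{>0}$ and $\rho_j^2\ge\min(\frac14,3\psi(S_j))$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (a) put $\rho_j=\sqrt{3\psi(S_j)}\in\m$. Let $\mathcal Z=\{-K,\dots,K\}^m$. For standard $M\ge1$ and internal $U\subseteq\mathcal Z$, define an $R$-linear functional on $R[Z_1,\dots,Z_m]$ by
\[\E_U^M[Z^\alpha]=\frac{\ev\big(\sum_{z\in U}\omega_zz^\alpha\big)}{\ev\big(\sum_{z\in\mathcal Z}\omega_z\big)},\qquad\omega_z=\prod_{j=1}^m\ \prod_{|z'|\le K,\ z'\ne z_j}(\mathbf s_j-z')^{2M}.\]
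The denominator factors over $j$, and is positive by univariate transfer. The functional is additive in $U$. If $\Psi\in\sR[Z]$ is nonnegative on $U$, then the principal minors of standard size of the matrix $(\sum_{z\in U}\omega_z\Psi(z)z^{\alpha+\beta})_{\alpha,\beta}$ are sums of squares. Hence
\begin{equation}\label{eq:Epos}
\E_U^M[\Psi P^2]\ge0\qquad\text{for all }P\in R[Z].
\end{equation}
For $r<M$ and $x\in[-K,K]$ we have $\sum_z(x-z)^{2r-2M}/\sum_z(x-z)^{-2M}\le3\dist(x,\Z)^{2r}$, where $z$ runs from $-K$ to $K$. By \eqref{eq:psi} and univariate transfer, $\E_U^M[(Z_j-S_j)^{2r}]\le\E_{\mathcal Z}^M[(Z_j-S_j)^{2r}]\le3\rho_j^{2r}$. Repeated use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Emom}
\big|\E_U^M[(Z-S)^\alpha]\big|\le3\rho^\alpha\qquad\text{if $M$ is large in terms of }\alpha.
\end{equation}

(a) Partition $\mathcal Z$ according to the signs of the finitely many polynomials $\Psi\in\sR[Z]$ that describe $B$, and take $M$ large. Some class $U$ has $\pi(\E_U^M[1])>0$, and in particular is nonempty. By Taylor expansion and \eqref{eq:Emom}, $\E_U^M[\Psi]\equiv\Psi(S)\E_U^M[1]$ modulo $\m$. If $\Psi>0$ on $U$, then its minimum $c\in\sR$ on the hyperfinite set $U$ is positive, and \eqref{eq:Epos} for $\Psi-c$ gives $\Psi(\pi(S))\ge c>0$. The cases $\Psi<0$ and $\Psi=0$ are analogous. So the points of $U$ have the same signs as $\pi(S)$, and $U\subseteq B$.
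\smallskip

(b) Call an element of $R$ \emph{finite} if its absolute value is bounded by a standard integer, and let $\st$ denote its standard part in $\R$. Fix a nonprincipal ultrafilter on the values of $M$. For $P\in\R[T_1,\dots,T_m]$ let $\nu_U(P)$ be the limit of $\st\E_U^M[P((Z-S)/\rho)]$ along it. The functional $\nu_U$ is nonnegative on squares, and its moments lie in $[-3,3]$. Such a functional is integration against a unique measure on $[-1,1]^m$ \cite{BCR76}. The measure $\nu_{\mathcal Z}$ has mass one, and we fix a point $T_*$ in its support.

Call $\Psi\in\sR[Z]$ \emph{robustly positive} if, for some $c\in R_{>0}$, the polynomial $c\Psi(S+\rho T)$ has finite coefficients and its standard part $\bar\Psi(T)$ is positive at $T_*$.
\smallskip

\textbf{Claim 1:} Finitely many robustly positive polynomials $\Psi_i$ are simultaneously positive at some point of $\mathcal Z$.

Otherwise $\mathcal Z$ has an internal partition into sets $U_i$ with $\Psi_i\le0$ on $U_i$. By \eqref{eq:Epos}, $\nu_{U_i}(\bar\Psi_iP^2)\le0$ for all $P$, so $\bar\Psi_i\le0$ on the support of $\nu_{U_i}$. But $T_*$ lies in the support of $\nu_{\mathcal Z}=\sum_i\nu_{U_i}$, a contradiction.
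\smallskip

\textbf{Claim 2:} There are finitely many robustly positive polynomials such that every $z\in\sR^m$ at which they are all positive lies in $B$.

Let $B'$ be the set of $(Z,r)\in R^m\times R_{>0}^m$ for which the closed box with center $Z$ and radii $r$ lies in $B$. By quantifier elimination, membership in $B'$ depends only on the signs of some nonzero $G_1,\dots,G_q\in\sR[Z,r]$. Expand
\[G_i(Z+u,r)=\sum_{\alpha,\beta}H_{i\alpha\beta}(Z)\,u^\alpha r^\beta.\]
We abbreviate $e=(i,\alpha,\beta)$. For a positive vector $\tau=(\rho',c')$ with $m+q$ entries, write $\tau^{w_e}$ for the Laurent monomial $c_i'(\rho')^{\alpha+\beta}$. So the coefficients of $c_i'G_i(Z+\rho'u,\rho'r)$ are the numbers $\tau^{w_e}H_e(Z)$.

Put $S_*=S+\rho T_*$. Choose $c_i\in R_{>0}$ so that the largest absolute value of a coefficient of $c_iG_i(S_*+\rho u,\rho r)$ is $1$, and let $\tau_*=(\rho,c)$. The standard part $\bar G_i(u,r)$ of this polynomial is nonzero. Denote its coefficients by $D_e$. Translating $u$ by $T-T_*$ shows that
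\begin{equation}\label{eq:finite}
\tau_*^{w_e}H_e(S+\rho T)\text{ has finite coefficients, and its standard part has value $D_e$ at }T_*.
\end{equation}
Fix real vectors $u,r$ with $|u_j|<r_j<\gamma/2$ at which no $\bar G_i$ vanishes. Then $(S_*+\rho u,\rho r)\in B'$ by assumption. Choose a real $\delta>0$, smaller than every nonzero $D_e^2$, and suppose that $z$ and $\tau=(\rho',c')$ satisfy
\begin{equation}\label{eq:toric}
D_eH_e(z)>0\ \text{ if }D_e\ne0,\qquad|\tau^{2w_e}H_e(z)^2-D_e^2|\le\delta\ \text{ for all }e.
\end{equation}
If $\delta$ is small enough, then $G_i(z+\rho'u,\rho'r)$ has the sign of $\bar G_i(u,r)$, which is the sign of $G_i(S_*+\rho u,\rho r)$. So $(z+\rho'u,\rho'r)\in B'$. The corresponding box contains $z$, and hence $z\in B$.

It remains to eliminate $\tau$ from \eqref{eq:toric}. These conditions are linear in $\log\tau$. Consider the rational polyhedral cone of pairs $(a,b)$ of nonnegative vectors with $\sum_ea_ew_e=\sum_eb_ew_e$, and with $b_e=0$ whenever $D_e=0$. For an integer generator $(a,b)$ of each of its extreme rays put
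\[\Psi_{a,b}=\prod_e\Big(\frac{H_e^2}{D_e^2-\delta}\Big)^{b_e}-\prod_e\Big(\frac{H_e^2}{D_e^2+\delta}\Big)^{a_e}.\]
By Farkas' lemma, transferred to $\sR$, a suitable $\tau$ exists if $z$ satisfies the sign conditions in \eqref{eq:toric} and all $\Psi_{a,b}(z)\ge0$. (If $H_e(z)=0=D_e$, then the condition for $e$ is void, and one uses the face $a_e=0$ of the cone.) By \eqref{eq:finite}, the polynomials $D_eH_e$ with $D_e\ne0$ are robustly positive. So are the $\Psi_{a,b}$, with the scaling factor $\tau_*^{2\sum a_ew_e}$. Indeed, the first product then has standard part at least $1$ at $T_*$, the second at most $1$, and one of these inequalities is strict since $(a,b)\ne0$. This proves Claim 2, and the two claims give (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The lower bound is Corollary~\ref{cor:lower}. For the upper bound we contradict \eqref{eq:nosol}. Let $\eps_*\in(0,\frac12)$ be a small absolute constant, chosen below. Take $N$ and $P$ from Theorem~\ref{thm:round} for $c=1/\eps_*$, and put $s=4N+1$.
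\smallskip

\textbf{Case 1:} $L(u^2)=0$ for some nonzero $u\in R_0[x]$.

By \eqref{eq:Lreg} and the Cauchy--Schwarz inequality, $\{u:L(u^2)=0\}$ is a nonzero proper real ideal on which $L$ vanishes. Its generator has only simple roots, all in $R_0$. So $L=\sum_jw_j\delta_{a_j}$ with a standard number of atoms and $w_j>0$. Let $w_1,\dots,w_m$ be the weights that are at most $k$, and put $K=k+1$. Apply Lemma~\ref{lem:ev} to the coefficients of the Lagrange polynomials $\chi_1,\dots,\chi_m$ of these atoms. For $\chi=\chi_j$, the quantities in Corollary~\ref{cor:knap} satisfy $\pi(S_j)=w_j$ and $\eta\in\m$. So $\psi(S_j)\in\m$.

Let $B$ be the set of $m$-tuples of nonnegative weights that can be completed to a solution of $\G$ of mass $n$, by choosing the remaining weights at least $k$ and choosing all positions. It is defined over $\sR$ and contains $\pi(S)$. By Proposition~\ref{prop:lattice}(a) it contains a point of ${}^*\Z^m$. By Tarski's transfer principle, the remaining weights and the positions can then be chosen in $\sR$. This contradicts \eqref{eq:nosol}.
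\smallskip

\textbf{Case 2:} $L$ is positive definite.

Gaussian quadrature gives a configuration $\mu$ over $R_0$ with $s$ atoms that agrees with $L$ up to degree $2s-1>8N$. It is $N$-regular by \eqref{eq:Lreg}. For fixed $s$, Theorem~\ref{thm:round} is a first order statement about real closed fields. We apply it over $R_0$, with $k+1$ in place of $k$, and its conclusion (iii) then also holds over $R$. Put $\eps_0=\eps_s=0$, $t_0=-\infty$, $t_s=\infty$, $\chi_0^\pm=0$, $\chi_s^\pm=1$ and $K=P(k+1)+1$.

In each stretch choose as \emph{base} the first index that minimizes $\eps_j$, and let $j^*$ be the base of the stretch of $j$. Call $j$ \emph{free} if $0<j<s$ and $j\ne j^*$. For each free $j$ we define $S_j$ and $\rho_j$, using one homomorphism $\ev$ for all the parameters from $R_0$ that appear.

Suppose first that $\eps_j\le\eps_*$. Let $i<i'$ be the indices $j,j^*$ in increasing order, and put
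\[I=(t_i,t_{i'}],\qquad\chi=\chi_{i'}^+-\chi_i^-,\qquad g=(\chi_i^+-\chi_i^-)+(\chi_{i'}^+-\chi_{i'}^-).\]
Then $\mu(I)=n_{i'}'-n_i'$, $0\le\chi-\one_I\le g$ and $\mu(g)\le2\eps_j\le1$. The functions $w(\chi)$ and $|y(\chi)-\one_I|$ are bounded by an absolute multiple of $g^2+g^4$, and $\mu(g^2+g^4)\le4\eps_j$ by \eqref{eq:Lreg}. The quantities $S,\eta$ in Corollary~\ref{cor:knap} have residues $\mu(y(\chi))$ and $\mu(w(\chi))$, and $\eps_j$ exceeds every element of $\m$. Put $S_j=S$ if $j>j^*$ and $S_j=-S$ otherwise. Then
\[\eta\le C_1\eps_j\qquad\text{and}\qquad|S_j-(n_j'-n_{j^*}')|\le C_1\eps_j\]
with an absolute constant $C_1$. If $C_1\eps_*\le1$, then Corollary~\ref{cor:knap} gives $3\psi(S_j)\le\rho_j^2$, where $\rho_j:=C_2\eps_j$ and $C_2$ is absolute. We fix $\eps_*$ so that $(C_1+2C_2)\eps_*\le\frac14$.

If instead $\eps_j>\eps_*$, put $\rho_j=\frac12$, and let $S_j$ be the image under $\ev$ of a variable $Y_i$ with $\xi_i=n_j'-n_{j^*}'+j/(10s)$.

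Extend each vector $z$ indexed by the free indices as follows: put $z_j=0$ if $j$ is a base, and $z_s=n$ if $s$ is not a base. The latter happens only if there is a single stretch. Let $B$ be the set of $z$ for which there are $m_1,\dots,m_s$ and $b_1,\dots,b_s$ such that
\begin{itemize}
\item $\sum_jm_j=n$, and the values $p_r=\sum_jm_jb_j^r$ satisfy $\G$,
\item $m_j=z_j-z_{j-1}>-1$ if $j-1$ and $j$ lie in the same stretch, and $m_j\ge k$ otherwise.
\end{itemize}
This set is defined over $\sR$. We show that it contains the box of Proposition~\ref{prop:lattice}(b) for $\gamma=1/(20s)$.

For $z$ in the box put $\tilde n_j=n_{j^*}'+z_j$ and $e_j=\tilde n_j-n_j'$. If $j$ is not free, then $e_j=0$. If $j$ is free and $\eps_j\le\eps_*$, then $|e_j|\le(C_1+2C_2)\eps_j\le\frac14$. If $j$ is free and $\eps_j>\eps_*$, then $|e_j-j/(10s)|\le(1+\gamma)/2$ up to an element of $\m$, and in particular $|e_j|<\frac34$. In all cases $|e_j|\le c\eps_j$, so $(\tilde n_j)$ is realizable. Moreover $e_j-e_{j-1}>-1$ for all $j$. When both indices are of the last kind this holds because $\gamma<1/(10s)$, and otherwise it is clear. So $m_j=\tilde n_j-\tilde n_{j-1}>n_j'-n_{j-1}'-1$, and $z\in B$.

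By Proposition~\ref{prop:lattice}(b), $B$ contains a point with coordinates in ${}^*\Z$. By Tarski's transfer principle we can choose the corresponding $m_j$ and $b_j$ in $\sR$. Each $m_j$ is then either an integer greater than $-1$ or at least $k$. This contradicts \eqref{eq:nosol} and completes the proof.\qed

\section{Hilbert's 17th problem for symmetric functions}\label{sec:functions}

In this section we apply Corollary~\ref{cor:mult} to the restrictions of a fixed symmetric function. Subsection~\ref{sec:uniform} characterizes the existence of a multiplier in $\Lambda$, Subsection~\ref{sec:growth} treats unbounded multipliers, and Subsection~\ref{sec:few} treats functions of few power sums.

\subsection{Uniform multipliers}\label{sec:uniform}

\begin{theorem}\label{thm:artin}
For $f\in\Lambda$ the following are equivalent:
\begin{enumerate}
\item[(i)] There is a nonzero $q\in\Lambda$ such that $q$ and $qf$ are sums of squares.
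\item[(ii)] $f$ is nonnegative and $\mdeg(f_n)$ is bounded.
\item[(iii)] For some $k$, we have $f(\mu)\ge0$ for all $k$-integral configurations $\mu$.
\end{enumerate}
There is an algorithm that decides these conditions when $f$ has rational coefficients.
\end{theorem}
\begin{proof}
Condition (i) implies (ii), since $q_n\ne0$ for large $n$. Given (ii), Corollary~\ref{cor:lower} bounds all $\kappa(f_n)$ by some $k$. Adding a large atom at $0$ to a $k$-integral configuration does not change the value of $f$, and can make the mass an integer $n\ge\deg f$. This gives (iii).

Given (iii), Corollary~\ref{cor:mult} yields $D$ with $\mdeg(f_n)\le D$ for all large $n$. Fix a norm on the elements of $\Lambda$ of degree at most $D$. For large $n$, those $q$ of norm one for which $q_n$ and $q_nf_n$ are sums of squares form a nonempty compact set. These sets decrease with $n$, and any point in their intersection proves (i).

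Now let $f\in\R[p_1,\dots,p_d]$ with $d\ge2$. For $0\le r\le d$ and $z\in\N^r$, consider the statement
\[\Phi(z,k):\quad f\Big(\sum_{j\le r}z_j\delta_{a_j}+\sum_{r<j\le d}m_j\delta_{a_j}\Big)<0\ \text{ for some real }a_1,\dots,a_d\text{ and some real }m_j\ge k.\]
By Lemma~\ref{lem:atoms}, (iii) holds for a given $k$ if and only if $\Phi(z,k)$ fails for the finitely many $z$ with entries below $k$. If (iii) fails for all $k$, choose a $k$-integral counterexample with $d$ weights for each $k$. Along a subsequence, each weight either is a constant integer or tends to infinity. The converse being clear, we obtain
\begin{equation}\label{eq:fail}
\text{(iii) fails}\iff\text{there is $z$ such that $\Phi(z,k)$ holds for all real }k.
\end{equation}
For rational $f$ and fixed $z$, both $\Phi(z,k)$ with $k\in\N$ and the sentence $\forall k\,\Phi(z,k)$ are decidable by Tarski's theorem. We search in parallel for $k$ as in (iii) and for $z$ as in \eqref{eq:fail}. Exactly one of the searches terminates.
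\end{proof}

\begin{example}\label{ex:DS}
Debus and Schabert \cite{DS26b} proved that
\[4p_1^2(p_3-4p_1^3)^2+9p_2(p_6-8p_1^2p_4+16p_1^4p_2)-16p_1^8\]
is nonnegative and has no multiplier in $\Lambda$. It takes the value $-\frac1{16}$ at $(k+\frac12)\delta_1+k\delta_{-1}$, so its multipliers have degree $\Theta(n)$. In contrast, the form $\frac1{18}p_2^5+3p_8p_2+6p_6p_4-3p_6p_2^2$ of \cite{ABDR24}, which is not a sum of squares, satisfies (iii) with $k=1$. Indeed, the proof of its nonnegativity given there applies to any positive measure.
\end{example}

\subsection{The growth of multipliers}\label{sec:growth}
We construct examples with a variant of the encoding of multiplicities in \cite{DS26b}.

\begin{lemma}\label{lem:encode}
Let $P\in\Q[m_1,\dots,m_r]$. There are $f_P\in\Q[p_2,p_4,\dots,p_{4r+2}]$ and disjoint sets $V_1,\dots,V_r\subset\R\setminus\{0\}$ with $\sqrt j\in V_j$ such that $f_P(\mu)\ge P(\mu(V_1),\dots,\mu(V_r))$ for every configuration $\mu$. Equality holds if $\mu$ is supported on $\{0,1,\sqrt2,\dots,\sqrt r\}$. In particular, $f_P$ is nonnegative if $P\ge0$ on $\N^r$.
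\end{lemma}
\begin{proof}
Let $V_j=\{x:|x^2-j|<\frac12\}$ and $g(y)=y\prod_{j=1}^r(y-j)^2$. Let $u_j$ be the polynomial of degree at most $2r$ with $u_j(i)=\delta_{ij}$ for $0\le i\le r$ and $u_j'(i)=0$ for $1\le i\le r$. Comparing orders of vanishing and degrees gives $|u_j(x^2)-\one_{V_j}(x)|\le Cg(x^2)$ on $\R$. So $S_j=\sum_iu_j(X_i^2)$ and $\eta=\sum_ig(X_i^2)$ satisfy $|S_j(\mu)-\mu(V_j)|\le C\eta(\mu)$. By the mean value theorem, $f_P=P(S)+M\eta(1+\eta^2+\sum_jS_j^2)^{\deg P}$ works for a large integer $M$.
\end{proof}

\begin{theorem}\label{thm:growth}
If $f\in\Lambda$ is nonnegative with rational coefficients, then either $\mdeg(f_n)$ is bounded, or $n^c\le\mdeg(f_n)\le Cn$ for all large $n$, where $c,C>0$ depend only on $\deg f$. The growth rate $\Theta(n^\alpha)$ occurs for every rational $\alpha\in(0,1]$.
\end{theorem}
\begin{proof}
The upper bound is Corollary~\ref{cor:mult}. If $\mdeg(f_n)$ is unbounded, fix $z$ as in \eqref{eq:fail}. Write $f<0$ as $u^2f\le-1$ with a new unknown $u$. Then $\Phi(z,k)$, for $k\in\N$, asserts the solvability of a system of weak inequalities with integer coefficients of size $O_f(k)$. The number of unknowns, the number of inequalities and their degrees are bounded in terms of $\deg f$. Such a system has a solution whose norm is bounded by a fixed power of the size of its coefficients \cite{BR10}. So for large $k$ there is a $k$-integral $\mu$ of mass at most $k^{C'}$ with $f(\mu)<0$, where $C'$ depends only on $\deg f$. Adding an atom at $0$ shows $\kappa(f_n)>k$ for $n\ge k^{C'}+k$, and Corollary~\ref{cor:mult} gives the lower bound.

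Let $\alpha=a/b$ with positive integers $a\le b$, and let $f=f_P$ for
\[P=(m_1-m_2)(m_1-m_2-1)+(m_3^a-m_1^b)^2.\]
Then $f$ is nonnegative. If $f(\mu)<0$ for a $k$-integral $\mu$ of mass $n$, then $P(m)<0$ for some $m_j\in\N\cup[k,\infty)$ with $m_j\le n$. This forces $0<m_1-m_2<1$, hence $m_1>k$, and also $|m_3^a-m_1^b|<\frac12$. So $k\le n^\alpha$. Conversely, let $n\ge4(k+1)^{1/\alpha}$. Put the weights $k+\frac12$, $k$ and $(k+\frac12)^{1/\alpha}$ at $1$, $\sqrt2$ and $\sqrt3$, and the remaining mass at $0$. This configuration is $k$-integral, and $f$ takes the value $-\frac14$ on it. So $\kappa(f_n)=\Theta(n^\alpha)$, and Corollary~\ref{cor:mult} applies.
\end{proof}

\subsection{Functions of few power sums}\label{sec:few}

\begin{theorem}\label{thm:five}
Every nonnegative element of $\R[p_1,\dots,p_d]$ has a multiplier in $\Lambda$ if and only if $d\le5$. Every nonnegative element of $\R[p_2,p_4,\dots,p_{2d}]$ has one if and only if $d\le4$.
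\end{theorem}

The reason is that these power sums can detect only one large multiplicity.

\begin{lemma}\label{lem:one}
Let $I=\{1,2,3,4,5\}$ or $I=\{2,4,6,8\}$, and let $\nu$ be a configuration whose weights are all at least $k\ge16$. There are $x_1,x_2,a,c_1\in\R$, $c_2\ge0$ and $m\ge k/8$ such that, with $c_r=0$ for $r\ge3$,
\[p_r(\nu)=x_1^r+x_2^r+ma^r+c_r\qquad\text{for all }r\in I.\]
\end{lemma}
\begin{proof}
We may assume that $\nu$ has a nonzero atom. Let first $I=\{1,\dots,5\}$, and write $p_r=p_r(\nu)$, so that $p_2^2\ge kp_4>0$. Let $a_-$ and $a_+$ be the smallest and largest atom. The point $(a_-,a_+)$ is interior to the convex body $x_1^4+x_2^4\le p_4$. For $(\theta,\tau)\in[0,1]^2$ put
\[(x_1,x_2)=(a_-,a_+)+\tau\varrho(\theta)(-\theta,1-\theta),\]
where the continuous function $\varrho>0$ is chosen so that $\tau=1$ gives a boundary point. Define $\mathcal L(g)=(\nu-\delta_{x_1}-\delta_{x_2})(x^2g)$. Then $\mathcal L(1)\ge p_2-2\sqrt{p_4}\ge p_2/2$, and we put $a=\mathcal L(x)/\mathcal L(1)$.

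The function $\mathcal L((x-a)^2)$ is nonnegative for $\tau=0$, and nonpositive for $\tau=1$, where $\mathcal L(x^2)=0$. The function $\mathcal L\big((x-a)^2(x-\theta x_1-(1-\theta)x_2)\big)$ is nonpositive for $\theta=0$, because then $\nu-\delta_{x_1}$ is a positive measure supported to the left of $x_2$. Likewise it is nonnegative for $\theta=1$. By the Poincar\'e--Miranda theorem the two functions have a common zero. There $\mathcal L(g)=\mathcal L(1)g(a)$ for $\deg g\le3$. If $a\ne0$, take $c_2=0$ and $m=\mathcal L(1)/a^2=\mathcal L(1)^2/\mathcal L(x^2)\ge k/4$. If $a=0$, take $c_2=\mathcal L(1)$ and $m=k$. Finally choose $c_1$ to match $p_1$.

Now let $I=\{2,4,6,8\}$. Let $\nu'$ be the image of $\nu$ under $y=x^2$, and put $q_r=\nu'(y^r)$. The bound on the weights gives $q_2^2\ge kq_4$, $q_3^4\ge kq_4^3$ and $q_2^3\ge kq_3^2$. Let $u$ run from the largest atom of $\nu'$ to $q_4^{1/4}$, and put $l_r=q_r-u^r$. Throughout, $l_2\ge q_2/2$ and $0<l_3\le q_3$. The quantity $l_2l_4-l_3^2$ is nonnegative at the start and negative at the end, so it vanishes for some $u$. Put $b=l_3/l_2$ and $m=l_2^3/l_3^2\ge k/8$. Then $q_r=u^r+mb^r$ for $r=2,3,4$. The number $c_2=q_1-u-mb$ satisfies $c_2b^2u=\nu'(y(y-b)^2(u-y))\ge0$. Take $x_1=\sqrt u$, $x_2=0$ and $a=\sqrt b$.
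\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Example~\ref{ex:DS} is a counterexample in $\R[p_1,\dots,p_6]$. For $P=(m_1-m_2)(m_1-m_2-1)$, the nonnegative function $f_P\in\R[p_2,\dots,p_{10}]$ is negative at $(k+\frac12)\delta_1+k\delta_{\sqrt2}$ for all $k$. So it is a counterexample in the even case.

Let $I$ be as in Lemma~\ref{lem:one}, and suppose that a nonnegative $f\in\R[p_r:r\in I]$ has no multiplier in $\Lambda$. Fix $z$ as in \eqref{eq:fail}. Consider the set of $m\ge0$ such that $f$ is negative at some point
\[p_r=\sum_jz_ja_j^r+x_1^r+x_2^r+ma^r+c_r\qquad(r\in I),\]
with $a_j,x_1,x_2,a,c_1\in\R$, $c_2\ge0$, and $c_r=0$ for $r\ge3$. This set is semialgebraic, and it is unbounded by Lemma~\ref{lem:one}. Hence it contains an integer. But $(c_r)$ is the limit, as $N\to\infty$, of the power sums of $N$ coordinates $c_1/N$ and $N$ pairs $\pm\sqrt{c_2/(2N)}$. So $f$ is negative at a point of some $\R^n$, a contradiction.
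\end{proof}

Thus every nonnegative symmetric function of degree $4$ has a multiplier in $\Lambda$, while Example~\ref{ex:DS} gives one of degree $8$ that does not.

\begin{question}
Does every nonnegative symmetric function of degree $6$ have a multiplier in $\Lambda$? How does the best constant in Corollary~\ref{cor:mult} grow with $d$?
\end{question}

\end{document}
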